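\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{Improved normal mean estimation under squared error loss\\ with unknown covariance, for all $p$ and $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be $p$-variate normal with mean $\theta$ and completely unknown covariance $\Sigma$, and let $S$ be an independent Wishart matrix with $n$ degrees of freedom. We prove that under squared error loss, or any fixed positive definite quadratic loss, $X$ is inadmissible if and only if $\min(n,p)\ge3$. Earlier domination results for this loss required $S$ to be invertible. The dominating estimator is explicit, and it dominates under every left-spherical error distribution. For $n\ge5$ and every $p$, its risk in the normal model exceeds that of the oracle multiple of $X$ by at most $15\lambda_{\max}(\Sigma)$. The order of this remainder cannot be improved even when $\Sigma$ is known. More generally, for $n\ge3$ every symmetric linear shrinkage rule is matched, up to an absolute constant times $\lambda_{\max}(\Sigma)$, by an estimator that is never worse than $X$. Thus four observations suffice for the full Stein effect in high dimension, with no assumption on the covariance, while three allow no improvement at all.
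\end{abstract}

\section{Introduction}

Let $X\sim N_p(\theta,\Sigma)$, where $\theta$ and the positive definite matrix $\Sigma$ are both unknown, and let $S\sim\mathrm{Wishart}_p(n,\Sigma)$ be independent of $X$. We study the estimation of $\theta$ under the loss
\begin{equation}\label{loss}
L(\theta,\delta)=|\delta-\theta|^2 .
\end{equation}
A loss $(\delta-\theta)'Q(\delta-\theta)$ with known positive definite $Q$ reduces to \eqref{loss} on multiplying the data by $Q^{1/2}$. For a normal sample of size $N$, $X$ is the sample mean and $n=N-1$. We write
\[
\tau=\tr\Sigma,\qquad \lambda=\lambda_{\max}(\Sigma),\qquad R_*=\frac{|\theta|^2\tau}{|\theta|^2+\tau}.
\]
The risk of $X$ is $\tau$. The oracle risk $R_*$ is the smallest risk of a multiple $cX$, when $c$ may depend on $\theta$ and $\Sigma$. The ratio $\tau/\lambda$ is the effective rank of $\Sigma$.

In applications with many features and few observations, shrinkage promises a large reduction of risk, but $\Sigma$ cannot be estimated accurately. The question is whether one can obtain this reduction and still be certain never to do worse than $X$.

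For known $\Sigma$, $X$ is inadmissible exactly when $p\ge3$ [Stein (1956), James and Stein (1961)]. Shrinking all coordinates by a common James--Stein factor is safe only if $\tau>2\lambda$ [Bock (1975), Brown (1975)], so a rule that is safe for every $\Sigma$ has to take the shape of $\Sigma$ into account. For unknown $\Sigma$, estimators that dominate $X$ under \eqref{loss} were found by Berger et al.\ (1977), Gleser (1979, 1986) and Berger and Haff (1983). These use $S^{-1}$ and do not apply when $p>n$.

Ch\'etelat and Wells (2012) obtained domination for $p>n\ge3$ under the invariant loss $(\delta-\theta)'\Sigma^{-1}(\delta-\theta)$. Tsukuma and Kubokawa (2015) extended their result, and Foroushani and Nkurunziza (2023) revisited an integrability step in its proof. The estimators of Ch\'etelat and Wells change $X$ only within the column space of $S$. Their risk at $\Sigma=I$ is therefore at least $p-n$, against $p$ for $X$. Among the problems left open in that paper are noninvariant loss, elliptical errors, and the replacement of the Moore--Penrose inverse of $S$ by a regularized inverse.

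Under \eqref{loss}, the results available for $p>n$ and general $\Sigma$ are approximate. Wang et al.\ (2014) and Bodnar, Okhrin and Parolya (2019) approach the linear oracle as $p\to\infty$ under conditions on the spectrum. Muandet et al.\ (2016), Utpala and Sriperumbudur (2022) and Blanchard, Fermanian and Marienwald (2024) prove oracle inequalities whose remainders do not exclude a risk above $\tau$. To our knowledge, the admissibility of $X$ under \eqref{loss} has been open for $p>n$ and $p\ge3$.

We settle this question for all $n$ and $p$. When $\min(n,p)\ge3$, $X$ is dominated by estimators of the form
\[
\delta_a(X,S)=\Bigl(I-\frac{aM(S)}{|X|^2}\Bigr)X ,
\]
where $M(S)$ is built from the ridge inverse $(S+tI)^{-1}$, with $t$ chosen so that the ridge fit has exactly two degrees of freedom. When $\min(n,p)\le2$, $X$ is admissible. For $n\ge5$, a single choice of $a$ gives both
\[
R(\delta_a)<\tau\qquad\text{and}\qquad R(\delta_a)\le R_*+15\lambda
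\]
for all $p$, $\theta$ and $\Sigma$. At $\theta=0$ and $\Sigma=I$, for example, six observations give a risk of at most $15$ in every dimension. A modified estimator satisfies both inequalities for every $n\ge3$, with a larger constant.

The proofs use the device of Gleser (1986), who defined estimators indirectly through a seed function so that their risk has an unbiased estimate. We differentiate with respect to the residual matrix rather than $S$. A single identity, which expresses rotation invariance, then replaces the identity of Stein (1981) and the Stein--Haff identity, and needs neither a density nor an invertible $S$. Related distribution-free identities appear in Fourdrinier, Strawderman and Wells (2003). Section~\ref{main} contains the main results and Section~\ref{tech} the supporting computations and remaining proofs. Section~\ref{num} evaluates the bounds, and Section~\ref{comm} contains comments.

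We write $M'$ for the transpose, $\|M\|$ for the operator norm and $\|M\|_F$ for the Frobenius norm. Inequalities between symmetric matrices refer to the positive semidefinite order, and $x_\pm=\max(\pm x,0)$.

\section{Main results}\label{main}

Write $S=Y'Y$, where the $n\times p$ matrix $Y$ has independent $N_p(0,\Sigma)$ rows $Y_1',\dots,Y_n'$. Estimators may depend on $Y$. Conditioning on the sufficient statistic $(X,S)$ removes this dependence without increasing the risk. Put
\[
Z=X-\theta,\qquad u=X/|X|,\qquad T=\tr S,\qquad \nu=n-2 .
\]
We say that the errors are \emph{left-spherical} [Dawid (1977)] if the law of the $(n+1)\times p$ matrix with rows $Z',Y_1',\dots,Y_n'$ is unchanged by left multiplication by any orthogonal matrix. Examples are the normal model, all its mixtures over $\Sigma$, and all densities of the form $f(\tr\Sigma^{-1}(ZZ'+Y'Y))$.

Suppose that $\rank S\ge3$. The function $t\mapsto\tr S(S+tI)^{-1}$ decreases strictly from $\rank S$ to $0$ on $(0,\infty)$. Hence there is a unique $t=t(S)>0$ with
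\begin{equation}\label{deft}
\tr S(S+tI)^{-1}=2 .
\end{equation}
Define the commuting matrices
\[
K=(S+tI)^{-1},\qquad B=SK=I-tK,\qquad W=\frac{B(I-B)}{\beta},\quad\text{where }\beta=\tr B(I-B),
\]
and set
\begin{equation}\label{defM}
M=t(I-B)\{\nu I-B+2(I+B)W\},\qquad \delta_a=X-\frac{aMX}{|X|^2}.
\end{equation}

\begin{theorem}\label{dom}
Let $\min(n,p)\ge3$ and $0<a<4/(n-1)^2$. Suppose that the errors are left-spherical, $E|Z|^2<\infty$ and $\rank Y\ge3$ almost surely. Then for every $\theta$,
\begin{equation}\label{dombound}
R(\delta_a)\le R(X)-a\{4-a(n-1)^2\}\,E\Bigl[\frac{t^2\,u'(I-B)u}{|X|^2}\Bigr]<R(X).
\end{equation}
In particular, $\delta_a$ dominates $X$ in the normal model.
\end{theorem}

For a function $H(X,Y)$ with values in $\mathbb R^n$, let $\dv_YH\in\mathbb R^p$ have coordinates $\sum_i\partial H_i/\partial Y_{ij}$, and put
\begin{equation}\label{gamma}
\gamma(H)=2\dv_X(Y'H)-|\dv_YH|^2 .
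\end{equation}
Lemma~\ref{rot} in Section~\ref{tech} shows that, under mild conditions, the estimator $X-\dv_YH$ improves on $X$ by at least $E\gamma(H)$. The expression \eqref{gamma} does not involve $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{dom}]
Let
\begin{equation}\label{defh}
h=\frac{t^2YKX}{|X|^2}.
\end{equation}
By Lemma~\ref{deriv}, $h$ has the regularity required in Lemma~\ref{rot}, and $\dv_Yh=MX/|X|^2$. Thus $\delta_a=X-\dv_Y(ah)$. Since $Y'h=t^2BX/|X|^2$ and $\tr B=2$,
\[
\dv_X(Y'h)=\frac{t^2(\tr B-2u'Bu)}{|X|^2}=\frac{2t^2u'(I-B)u}{|X|^2}.
\]
Therefore
\begin{equation}\label{Gam}
\gamma(ah)=\frac{u'\Gamma_au}{|X|^2},\qquad \Gamma_a=4at^2(I-B)-a^2M^2 .
\end{equation}
Lemma~\ref{ridge} gives $0\le M\le(n-1)t(I-B)$. These matrices commute and $0<I-B\le I$, so
\begin{equation}\label{Gampos}
\Gamma_a\ge a\{4-a(n-1)^2\}\,t^2(I-B)>0 .
\end{equation}
Finally $X'Y'h=t^2u'Bu\ge0$, and Lemma~\ref{rot} gives \eqref{dombound}.
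\end{proof}

The remaining results concern the normal model. The first shows that $\delta_a$ obtains essentially all of the improvement available to the oracle.

\begin{theorem}\label{oracle}
Let $n\ge5$, $p\ge3$ and $a=2/(n-2)^2$. Then for all $\theta$ and $\Sigma$, $R(\delta_a)<\tau$ and
\begin{equation}\label{orbound}
R(\delta_a)\le\tau-\frac{\tau(\tau-15\lambda)_+}{|\theta|^2+\tau}\le R_*+15\lambda .
\end{equation}
\end{theorem}

\begin{proof}
For $n\ge5$ we have $2/\nu^2<4/(n-1)^2$, so Theorem~\ref{dom} applies. We may then assume that $\tau\ge15\lambda$.

Let $s$, $w$ and $m$ be the eigenvalues of $B$, $W$ and $M$ on a common eigenvector. By Lemma~\ref{ridge}, $w\le1/2$ and $0\le m/(\nu t)\le1-s+2w/\nu$. The corresponding eigenvalue of $\Gamma_a$ is
\[
\frac{4t^2}{\nu^2}\Bigl\{2(1-s)-\frac{m^2}{\nu^2t^2}\Bigr\}\ge\frac{4t^2}{\nu^2}\Bigl\{1-s^2-\frac{2(2\nu+1)}{\nu^2}\,w\Bigr\}.
\]
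We have $t^2B^2\le S^2$, and $t^2W\le(t/\beta)S\le TS/4$ by Lemma~\ref{ridge}. Hence
\begin{equation}\label{Gamlow}
\Gamma_a\ge\frac{4t^2}{\nu^2}I-\frac{4}{\nu^2}S^2-\frac{2(2\nu+1)}{\nu^4}\,TS .
\end{equation}
The fourth moments of the normal distribution give
\begin{equation}\label{mom}
ES^2=n\tau\Sigma+n(n+1)\Sigma^2,\qquad E[TS]=n^2\tau\Sigma+2n\Sigma^2 .
\end{equation}
Put $c=\nu/n$. By Lemma~\ref{ridge},
\[
4t^2\ge4ctT-c^2T^2\ge2c(T^2-2\tr S^2)-c^2T^2 .
\]
Taking expectations, using the traces of \eqref{mom}, we find
\[
E[4t^2/\nu^2]\ge\tau^2-\Bigl(\frac{4n}{\nu}+\frac2n\Bigr)\tr\Sigma^2 .
\]
Since $\tr\Sigma^2\le\tau\lambda$, \eqref{Gamlow} yields $E\Gamma_a\ge(\tau^2-c_n\tau\lambda-d_n\lambda^2)I$, where
\[
c_n=\frac{4n}{\nu}+\frac2n+\frac{4n}{\nu^2}+\frac{2n^2(2\nu+1)}{\nu^4},\qquad
d_n=\frac{4n(n+1)}{\nu^2}+\frac{4n(2\nu+1)}{\nu^4}.
\]
Each summand decreases in $n$, and $c_5<13.7$, $d_5<15.1$. As $\lambda\le\tau/15$, it follows that $E\Gamma_a\ge\tau(\tau-15\lambda)I$. Now $X$ is independent of $\Gamma_a$. Lemma~\ref{rot}, \eqref{Gam} and Jensen's inequality give
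\[
\tau-R(\delta_a)\ge\tau(\tau-15\lambda)\,E|X|^{-2}\ge\frac{\tau(\tau-15\lambda)}{|\theta|^2+\tau}.\qedhere
\]
\end{proof}

The next theorem covers $n=3$ and $n=4$. It also replaces multiples of $X$ by arbitrary symmetric linear shrinkage rules, which may themselves be estimated from the data.

\begin{theorem}\label{linear}
There is an absolute constant $C$ with the following property. Let $n\ge3$, and let $A$ be a symmetric matrix with $0\le A\le I$, either fixed or a measurable function of $Y_4,\dots,Y_n$. There is an estimator $\delta^A$, depending only on $A,X,Y_1,Y_2,Y_3$, such that for all $\theta$, $\Sigma$ and $c\ge0$,
\[
R(\delta^A)\le\tau\qquad\text{and}\qquad R(\delta^A)\le R(X-cAX)+Cc\lambda .
\]
\end{theorem}

\begin{proof}
By conditioning on $Y_4,\dots,Y_n$ we may assume that $A$ is fixed and $n=3$. We shrink separately in blocks, as in the blockwise Stein method [see Cavalier and Tsybakov (2001)]. For $j\ge0$, let $V_j$ be spanned by the eigenvectors of $A$ with eigenvalues in $(2^{-j-1},2^{-j}]$. Let $X_{(j)}$ be the projection of $X$ on $V_j$, and let $\Sigma_j$ be its covariance. The restriction $A_j$ of $2^jA$ to $V_j$ satisfies $I/2\le A_j\le I$.

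If $\dim V_j\ge3$, apply the estimator of Proposition~\ref{block} in Section~\ref{tech}, with matrix $A_j$, to the data projected on $V_j$. Leave $X$ unchanged on the other $V_j$ and on the kernel of $A$. This defines $\delta^A$. The loss is additive over these subspaces, whatever the correlations between them.

For $V_j\neq\{0\}$, put $\tau_j=\tr\Sigma_j$, $\alpha_j=\tr A_j\Sigma_j\in[\tau_j/2,\tau_j]$ and $N_j=E|A_jX_{(j)}|^2$. By Proposition~\ref{block}, the reduction of risk on $V_j$ is at least $x_j^2/N_j\ge0$, where
\[
x_j=(\alpha_j^2-C_0\lambda\tau_j)_+^{1/2}\ge\alpha_j-\frac{C_0\lambda\tau_j}{\alpha_j}\ge\alpha_j-2C_0\lambda .
\]
This also holds if $\dim V_j\le2$, because then $\tau_j\le2\lambda$ and $x_j=0$. Hence $R(\delta^A)\le\tau$. With $c_j=c2^{-j}$,
\[
x_j^2/N_j\ge2c_jx_j-c_j^2N_j\ge(2c_j\alpha_j-c_j^2N_j)-4C_0c_j\lambda .
\]
The term in parentheses is the reduction of risk achieved by $X-cAX$ on $V_j$. Summing over $j$ proves the theorem with $C=8C_0$.
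\end{proof}

For $A=I$ there is one block, and the domination in Proposition~\ref{block} is strict. Taking $c=\tau/(|\theta|^2+\tau)$ gives the following.

\begin{cor}\label{all}
If $\min(n,p)\ge3$, then $R(\delta^I)<\tau$ and $R(\delta^I)\le R_*+C\lambda$ for all $\theta$ and $\Sigma$.
\end{cor}

The last two theorems show that these results are sharp. They are proved in Section~\ref{tech}.

\begin{theorem}\label{adm}
Let $n,p\ge1$. Under \eqref{loss}, $X$ is admissible if and only if $\min(n,p)\le2$.
\end{theorem}

\begin{theorem}\label{lower}
\textup{(i)} Suppose that $\delta(OX,YO')=O\delta(X,Y)$ for all orthogonal $O$. Then for all $\theta$ and $\Sigma$,
\[
R(\delta)\ge R_*-2(n+1)\lambda .
\]
\textup{(ii)} Suppose that $p\ge3$ and that $\Sigma=\lambda I$ is known. Then every estimator satisfies
\[
\sup_{|\theta|=r}\{R(\delta)-R_*\}\ge-2\lambda\quad\text{for each }r\ge0,\qquad\text{and}\qquad \sup_\theta\{R(\delta)-R_*\}\ge\frac{3\lambda}{20}.
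\]
\end{theorem}

Part (ii) shows that the remainder in \eqref{orbound} has the best possible order. Part (i) gives an optimality property at each parameter value.

\begin{cor}
The estimator of Theorem~\ref{oracle} is orthogonally equivariant. At every $(\theta,\Sigma)$, its risk exceeds that of any other orthogonally equivariant estimator by at most $(2n+17)\lambda$.
\end{cor}

This difference is negligible relative to $\tau$ whenever the effective rank is large compared with $n$. The competitors need not dominate $X$, and they may be tuned to the true eigenvalues of $\Sigma$ and the true $|\theta|$.

\section{Technical results and proofs}\label{tech}

Let $\mathcal U=\{(X,Y):X\ne0,\ \rank Y\ge3\}$. We call $H$ a \emph{seed} if it vanishes off $\mathcal U$, is continuous on $\{X\ne0\}$, is $C^1$ on $\mathcal U$, and if $|X||H|$, $|X|\|\nabla_YH\|$ and $|X|^2\|\nabla_XH\|$ are bounded on bounded subsets of $\mathcal U$. For a scalar function $\chi$, with $\nabla_Y\chi$ the $n\times p$ matrix of its partial derivatives,
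\begin{equation}\label{prod}
\begin{split}
\dv_Y(\chi H)&=\chi\dv_YH+(\nabla_Y\chi)'H,\\
\dv_X(\chi Y'H)&=\chi\dv_X(Y'H)+(\nabla_X\chi)'Y'H .
\end{split}
\end{equation}

\begin{lem}\label{rot}
Let the errors be as in Theorem~\ref{dom}. Let $H$ be a seed with $\gamma(H)\ge0$ on $\mathcal U$ and $E[(X'Y'H)_-/|X|^2]<\infty$. Then
\[
R(X-\dv_YH)+E\gamma(H)\le R(X).
\]
\end{lem}

\begin{proof}
Multiplying the error matrix by an independent uniformly distributed orthogonal matrix shows that $Z$ has no atoms. So $(X,Y)\in\mathcal U$ almost surely.

Let $\kappa=|X|^2/(|X|^2+\varepsilon)$ and $F=\kappa H$. The function $F$ is continuous, vanishes off the open set $\mathcal U$, and has bounded derivatives on bounded subsets of $\mathcal U$. It is therefore Lipschitz on bounded sets.

Fix $i$. For $\phi\in[0,2\pi]$, replace $(Z,Y_i)$ by
\[
Z^\phi=Z\cos\phi+Y_i\sin\phi,\qquad Y_i^\phi=Y_i\cos\phi-Z\sin\phi ,
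\]
and keep the other rows. This preserves the law of the errors and the event $\Omega=\{|Z|^2+T\le L\}$. The function $\phi\mapsto F_i(\theta+Z^\phi,Y^\phi)$ is Lipschitz and periodic, so its derivative has integral zero. Almost surely, for almost every $\phi$, the rotated point lies in $\mathcal U$. There the derivative equals $Y_i'\nabla_XF_i-Z'\nabla_{Y_i}F_i$, evaluated at the rotated point. This is bounded on $\Omega$. Taking expectations over $\Omega$, using Fubini's theorem and summing over $i$, we obtain
\begin{equation}\label{ident}
E[1_\Omega\,Z'\dv_YF]=E[1_\Omega\dv_X(Y'F)].
\end{equation}

Put $\dot\kappa=\varepsilon/(|X|^2+\varepsilon)^2$. By \eqref{prod},
\[
\dv_YF=\kappa\dv_YH,\qquad \dv_X(Y'F)=\kappa\dv_X(Y'H)+2\dot\kappa X'Y'H .
\]
Expand the square below, and use \eqref{ident} and $\kappa^2\le\kappa$. This gives
\[
E\bigl[1_\Omega\{|Z-\kappa\dv_YH|^2+\kappa\gamma(H)\}\bigr]\le E|Z|^2+4E[\dot\kappa\,(X'Y'H)_-].
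\]
Since $\dot\kappa\le|X|^{-2}$, the last term tends to zero as $\varepsilon\to0$, by dominated convergence. Now let $\varepsilon\to0$ and $L\to\infty$ and apply Fatou's lemma.
\end{proof}

\begin{lem}\label{ridge}
Let $\rank S\ge3$. Then:
\begin{enumerate}
\item[\textup{(i)}] $t\le T/2$, $\ \beta\ge4t/T$ and $2tT\ge T^2-2\tr S^2$;
\item[\textup{(ii)}] $0\le W\le I/2$;
\item[\textup{(iii)}] $0\le M\le(n-1)t(I-B)$ and $M\le t\{\nu(I-B)+2W\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l_j$ be the eigenvalues of $S$, and put $s_j=l_j/(l_j+t)$, so that $\sum s_j=2$. Then $2\le T/t$. By the Cauchy--Schwarz inequality,
\[
4\le\sum_jl_j\sum_j\frac{l_j}{(l_j+t)^2}=\frac{T\beta}{t},\qquad
T^2\le\sum_j\frac{l_j}{l_j+t}\sum_jl_j(l_j+t)=2(\tr S^2+tT).
\]
This proves (i).

For (ii), fix $j$, and let $J$ be a sum of independent Bernoulli variables with means $s_k$, $k\ne j$. Then $J$ is an integer and $EJ=2-s_j$, so
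\[
0\le E(J-1)(J-2)=\operatorname{Var}J-s_j(1-s_j)=\beta-2s_j(1-s_j).
\]

For (iii), the eigenvalues of $M$ are $t(1-s)\{\nu-s+2(1+s)w\}$, with $0\le s<1$ and $0\le w\le1/2$. The factor in braces lies between $\nu-s>0$ and $\nu+1$. The last bound follows from $(1-s)(1+s)\le1$.
\end{proof}

\begin{lem}\label{deriv}
The function $h$ in \eqref{defh}, set equal to zero off $\mathcal U$, is a seed, and $\dv_Yh=MX/|X|^2$.
\end{lem}

\begin{proof}
By the implicit function theorem, $t$ is smooth where $\rank Y\ge3$. Differentiating \eqref{deft} gives $t\tr(K^2\,dS)=\tr(SK^2)\,dt=(\beta/t)\,dt$. Hence
\begin{equation}\label{gradt}
\nabla_Yt=\frac{2t^2}{\beta}YK^2,\qquad \|\nabla_Yt\|_F^2=\frac{4t}{\beta^2}\tr B(I-B)^3\le\frac{4t}{\beta}\le T .
\end{equation}

Let $x\in\mathbb R^p$ be fixed, and first hold $t$ fixed. From $\partial S/\partial Y_{ij}=e_jY_i'+Y_ie_j'$ we get
\[
\sum_i\frac{\partial(Y_i'Kx)}{\partial Y_{ij}}=e_j'\{nK-KSK-\tr(SK)K\}x=e_j'(\nu I-B)Kx .
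\]
Next, $\partial(t^2K)/\partial t=2tK-t^2K^2=(I-B)(I+B)$. By \eqref{gradt}, the dependence of $t$ on $Y$ adds to $\dv_Y(t^2YKx)$ the term
\[
(\nabla_Yt)'Y(I-B)(I+B)x=2tW(I-B)(I+B)x .
\]
Since $t^2K=t(I-B)$, the two contributions add up to $Mx$.

It remains to check regularity. We have $\|K\|\le1/t$, $\|YK\|\le1/(2\sqrt t)$ and $\|YKY'\|\le1$. So $\|t^2YK\|\le t^{3/2}/2$, and at fixed $t$ the derivative of $t^2YK$ in $Y$ has norm at most $3t$. Its derivative in $t$ has norm at most $\sqrt T$. With \eqref{gradt} and $t\le T/2$, this gives the required bounds. Finally, order the eigenvalues of $S$ as $l_1\ge l_2\ge\cdots$. By \eqref{deft},
\[
\frac{t}{T+t}\le(1-s_1)+(1-s_2)=\sum_{j\ge3}s_j\le\frac1t\sum_{j\ge3}l_j .
\]
Thus $t\to0$ as $Y$ approaches a matrix of rank at most two, and $h$ is continuous on $\{X\neq0\}$.
\end{proof}

The next result was used in the proof of Theorem~\ref{linear}. It switches from the safe seed $h$ to a more aggressive one when $Y_1,Y_2,Y_3$ are nearly orthogonal, of nearly equal length, and nearly orthogonal to the direction of shrinkage. The switch is made slowly on a logarithmic scale, so that $\gamma$ stays positive.

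\begin{prop}\label{block}
There is an absolute constant $C_0\ge2$ with the following property. Let $n=3$, $p\ge3$, and let $A$ be a fixed symmetric matrix with $I/2\le A\le I$. There is a seed $H$, depending only on $A$, such that in the normal model $\delta=X-\dv_YH$ satisfies $R(\delta)<\tau$ and
\[
\tau-R(\delta)\ge\frac{\{(\tr A\Sigma)^2-C_0\lambda\tau\}_+}{E|AX|^2}.
\]
\end{prop}

\begin{proof}
In this proof $C$ denotes absolute constants. Put $v=AX/|AX|$, $G=YY'-(T/3)I_3$ and $b=\tr(AS)/3$. Note that $T/6\le b\le T/3$ and $|X|/2\le|AX|\le|X|$. Define
\[
h_0=\frac h2,\qquad h_1=\frac{b\,Yv}{3|AX|},\qquad \zeta=\frac{\|G\|_F^2}{T^2}+\frac{|Yu|^2+|Yv|^2+|YAv|^2}{T}\le4 .
\]

\emph{The two seeds.} The Jacobian of $AX/|AX|^2$ is $(I-2vv')A/|AX|^2$, and $\nabla_Yb=2YA/3$. Hence
\[
\dv_Yh_1=\frac{bv+\frac29ASv}{|AX|},\qquad \dv_X(Y'h_1)=\frac{b^2-\frac23b\,v'ASv}{|AX|^2}.
\]
Using $|v'ASv|\le(|Yv|^2+|YAv|^2)/2$ and $|ASv|^2\le T|Yv|^2$, we find
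\begin{equation}\label{g1}
|AX|^2\gamma(h_1)=b^2-\tfrac{16}{9}b\,v'ASv-\tfrac{4}{81}|ASv|^2\ge b^2-T^2\zeta .
\end{equation}
By \eqref{Gam} and \eqref{Gampos}, $\gamma(h_0)\ge t^2u'(I-B)u/|X|^2>0$ on $\mathcal U$.

Suppose that $\zeta\le1/72$. Then $\tr S^2=T^2/3+\|G\|_F^2\le(1/3+1/72)T^2$, which forces $\rank Y=3$. Lemma~\ref{ridge}(i) gives $t\ge T/7$, and so $u'Bu\le|Yu|^2/t\le7/72$. Together with \eqref{g1}, this shows that
\begin{equation}\label{slack}
\min\{\gamma(h_0),\gamma(h_1)\}\ge\frac{T^2}{72|X|^2}\qquad\text{if }\zeta\le\frac1{72}.
\end{equation}

\emph{Interpolation.} Let $0<\varepsilon\le1$. Since $\int_0 d\zeta/\zeta$ diverges, there are $\zeta_0=\zeta_0(\varepsilon)>0$ and a $C^1$ function $\chi:[0,\infty)\to[0,1]$ such that
\[
\chi=1\text{ on }[0,\zeta_0],\qquad \chi=0\text{ on }[1/72,\infty),\qquad \zeta\,|d\chi/d\zeta|\le\varepsilon .
\]
Let $H=\chi(\zeta)h_1+\{1-\chi(\zeta)\}h_0$. We have $\nabla_Y\|G\|_F^2=4GY$, and the Jacobians of $u$, $v$ and $Av$ have norms at most $2/|X|$. It follows that
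\[
\|\nabla_Y\zeta\|_F\le C\sqrt{\zeta/T},\qquad |\nabla_X\zeta|\le C\sqrt\zeta/|X| .
\]
Also $t|YKu|\le|Yu|$, and so
\[
|h_0|+|h_1|\le CT^{3/2}\sqrt\zeta/|X|,\qquad |\dv_Yh_0|+|\dv_Yh_1|\le CT/|X| .
\]
The function $\chi(\zeta)$ vanishes near every point with $\rank Y\in\{1,2\}$. These facts and Lemma~\ref{deriv} show that $H$ is a seed.

By \eqref{prod}, differentiating $\chi(\zeta)$ contributes at most $C\varepsilon T/|X|$ to $\dv_YH$ and at most $C\varepsilon T^2/|X|^2$ to $\dv_X(Y'H)$. By convexity of the squared norm,
\[
\gamma(H)\ge\chi\gamma(h_1)+(1-\chi)\gamma(h_0)-C\varepsilon T^2/|X|^2 .
\]
Fix $\varepsilon$ so that $C\varepsilon\le1/144$. Then $\zeta_0$ is an absolute constant. By \eqref{slack}, $\gamma(H)>0$ where $\zeta\le1/72$. On the rest of $\mathcal U$, $\gamma(H)=\gamma(h_0)>0$. Moreover $|X'Y'H|\le CT^2$, and $E[T^2/|X|^2]<\infty$ because $p\ge3$. Lemma~\ref{rot} therefore gives $\tau-R(\delta)\ge E\gamma(H)>0$.

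\emph{The size of the improvement.} On $\mathcal U$,
\[
|AX|^2\gamma(H)\ge b^2-T^2\zeta/\zeta_0 .
\]
For $\zeta\le\zeta_0$ this follows from \eqref{g1}, and for $\zeta>\zeta_0$ the right side is negative. By \eqref{mom}, $E\|G\|_F^2=10\tr\Sigma^2$, and $E[T|Ye|^2]\le15\tau\lambda$ for every fixed $e$ with $|e|\le1$. Hence $E[T^2\zeta\mid X]\le55\tau\lambda$. Also $Eb^2\ge(\tr A\Sigma)^2$. Since $\gamma(H)\ge0$, we obtain, with $C_0=55/\zeta_0$,
\[
E[\gamma(H)\mid X]\ge\frac{\{(\tr A\Sigma)^2-C_0\lambda\tau\}_+}{|AX|^2}.
\]
Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adm}]
Inadmissibility for $\min(n,p)\ge3$ is Theorem~\ref{dom}. Let $k=\min(n,p)\le2$, and suppose that $X+g(X,Y)$ has risk at most $\tau$ for all $\theta$ and $\Sigma$. We show that $g=0$ almost everywhere. By convexity of the loss, this also rules out domination by randomized estimators. We use the method of Blyth (1951), with covariances that concentrate near a random $k$-dimensional subspace.

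Let $\Lambda$ ($p\times k$), $E_1$ ($n\times k$), $E_2$ ($n\times p$), $\xi,z_0\in\mathbb R^p$ and $z\in\mathbb R^k$ be independent with independent standard normal entries. For $\eta\in\mathbb R^k$ and $\varepsilon>0$, set
\[
\theta=\xi+\Lambda\eta,\qquad \Sigma=\Lambda\Lambda'+\varepsilon I,\qquad Z=\Lambda z+\sqrt\varepsilon z_0,\qquad Y=E_1\Lambda'+\sqrt\varepsilon E_2 .
\]
Given $(\xi,\Lambda,\eta)$, the pair $(X,Y)=(\theta+Z,Y)$ follows the normal model. Let $f$ be smooth and compactly supported on $\mathbb R^k$, with $f=1$ on the unit ball. Give $\eta$ the finite measure $f^2(\eta)\,d\eta$, and write $E_f$ for the resulting integral.

The risk assumption gives $E_f|Z+g|^2\le E_f|Z|^2<\infty$, and hence $E_f|g|^2\le-2E_f[g'Z]$. The data are measurable with respect to $\mathcal F=\sigma(\Lambda,\xi,z_0,E_1,E_2,\eta+z)$, and
\[
E[Z\mid\mathcal F]=\Lambda E[z\mid\eta+z]+\sqrt\varepsilon z_0 .
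\]
Integration by parts in $\eta$ shows that $E[z\mid\eta+z]=-2E[(\nabla f/f)(\eta)\mid\eta+z]$. By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{blyth}
E_f|g|^2\le4E_f\bigl|E[Z\mid\mathcal F]\bigr|^2\le16p\int|\nabla f|^2+4\varepsilon p\int f^2 .
\end{equation}

Now restrict $\eta$ to the unit ball, with Lebesgue measure, and consider the law of $(X,Y)$ at $\varepsilon=0$. If $k=n$, then $Y=E_1\Lambda'$ is nondegenerate normal given $E_1$. If $k=p$, it is nondegenerate normal given $\Lambda$. Given all variables except $\xi$, $X$ is nondegenerate normal. So $(X,Y)$ has a density $q$ that is positive almost everywhere.

For $\varepsilon>0$ the density is the convolution of $q$ with a normal density of variance $\varepsilon$, and it converges to $q$ in $L^1$. Letting $\varepsilon\to0$ in \eqref{blyth} gives
\[
\int\min(|g|^2,1)\,q\le16p\int|\nabla f|^2 .
\]
For $k\le2$ the right side can be made arbitrarily small, by smoothing $\min\{1,(1-\log|\eta|/\log r)_+\}$ with $r$ large. Hence $g=0$ almost everywhere.
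\end{proof}

The following fact is contained in the analysis of D\"urre, Tyler and Vogel (2016). We include its short proof.

\begin{lem}\label{sign}
If $V\sim N_p(0,\Psi)$ with $\Psi\ne0$, then $\|E[VV'/|V|^2]\|\le\|\Psi\|/\tr\Psi$.
\end{lem}

\begin{proof}
Let $\mu_1\ge\mu_2\ge\cdots$ be the positive eigenvalues of $\Psi$. Write $|V|^{-2}=\int_0^\infty e^{-x|V|^2}dx$. The nonzero eigenvalues of $E[VV'/|V|^2]$ are then $\mu_jI_j$, where
\[
I_j=\int_0^\infty(1+2x\mu_j)^{-1}\prod_i(1+2x\mu_i)^{-1/2}\,dx .
\]
Clearly $\mu_jI_j\le\mu_1I_1$ and $I_j\ge I_1$. So $1=\sum\mu_jI_j\ge I_1\tr\Psi$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(i) The argument also applies when $n=0$. We may assume that $\theta\ne0$ and $\tau>2(n+1)\lambda$, so that $p>2n+2$. Apply equivariance to the reflection in the span of $X,Y_1,\dots,Y_n$. This shows that $\delta$ lies in that span.

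Let $P_i$ be the projection on the orthogonal complement of $Y_1,\dots,Y_i$, with $P_0=I$. Let $P_*$ be the projection on the orthogonal complement of $Y_1,\dots,Y_n,\theta$. Then $|\delta-\theta|$ is at least the distance from $P_n\theta$ to the line through $P_nX$, that is,
\[
|\delta-\theta|^2\ge\frac{|P_n\theta|^2\,|P_*Z|^2}{|P_nX|^2}.
\]
Given $Y$, we have $E|P_*Z|^2\ge\tau-(n+1)\lambda$, and $\operatorname{Var}|P_*Z|\le\lambda$ by the Gaussian Poincar\'e inequality. By the Cauchy--Schwarz inequality,
\[
E\Bigl[\frac{|P_*Z|^2}{|P_nX|^2}\Bigm|Y\Bigr]\ge\frac{(E[|P_*Z|\mid Y])^2}{E[|P_nX|^2\mid Y]}\ge\frac{\tau-(n+2)\lambda}{|\theta|^2+\tau}.
\]
Next, $|P_i\theta|^2=|P_{i-1}\theta|^2-(V'P_{i-1}\theta)^2/|V|^2$ with $V=P_{i-1}Y_i$. Given the earlier rows, $V$ is centered normal, and its covariance has norm at most $\lambda$ and trace at least $\tau-(i-1)\lambda$. By Lemma~\ref{sign},
\[
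E|P_n\theta|^2\ge|\theta|^2\prod_{i=1}^n\frac{\tau-i\lambda}{\tau-(i-1)\lambda}=|\theta|^2\Bigl(1-\frac{n\lambda}{\tau}\Bigr).
\]
Hence $R(\delta)\ge R_*(1-n\lambda/\tau)\{1-(n+2)\lambda/\tau\}$. Since $R_*\le\tau$, this is at least $R_*-2(n+1)\lambda$.

(ii) Take $\lambda=1$. Average $O'\delta(OX,Y)$ over $Y$, whose law is known, and over a uniformly distributed orthogonal $O$. This gives an equivariant estimator based on $X$ alone, whose maximum risk on the sphere $|\theta|=r$ is no larger. Part (i) with $n=0$ gives the first claim.

For the second, let $\theta\sim N_p(0,I)$. The Bayes risk is $p/2$. Put $x=p+|\theta|^2$, which has mean $2p$, variance $2p$ and third central moment $8p$. Then
\[
ER_*=p-p^2E[1/x]=\frac p2-\frac14E\Bigl[\frac{(x-2p)^2}{x}\Bigr].
\]
By the Cauchy--Schwarz inequality, the last expectation is at least $(2p)^2/E[x(x-2p)^2]=p/(p+2)$. So the average of $R(\delta)-R_*$ is at least $p/\{4(p+2)\}\ge3/20$.
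\end{proof}

\section{Numerical study}\label{num}

We evaluate the bound \eqref{orbound} for the three covariance structures used by Ch\'etelat and Wells (2012).

\emph{Spiked}: $\Sigma$ is diagonal, with half of its entries equal to $1$ and half equal to $10$. Here $\tau=5.5p$ and $\lambda=10$.

\emph{Autoregressive}: $\Sigma_{jk}=0.5^{|j-k|}$. Here $\tau=p$ and $\lambda\le3$.

\emph{Block diagonal}: $\Sigma$ consists of $2\times2$ correlation matrices with correlation $0.5$. Here $\tau=p$ and $\lambda=1.5$.

The table gives upper bounds on $R(\delta_a)/R(X)$ for $a=2/(n-2)^2$, rounded upward. They are proved bounds and not simulation results. They hold for every $n\ge5$ and every direction of $\theta$. The oracle ratios are $0$ at $\theta=0$ and $0.5$ at $|\theta|^2=\tau$.

\begin{center}
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{$\theta=0$} & \multicolumn{3}{c}{$|\theta|^2=\tau$}\\
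$p$ & $10^2$ & $10^3$ & $10^4$ & $10^2$ & $10^3$ & $10^4$\\ \hline
Spiked & 0.273 & 0.028 & 0.003 & 0.637 & 0.514 & 0.502\\
Autoregressive & 0.450 & 0.045 & 0.005 & 0.725 & 0.523 & 0.503\\
Block diagonal & 0.225 & 0.023 & 0.003 & 0.613 & 0.512 & 0.502
\end{tabular}
\end{center}

At $\Sigma=I$, loss \eqref{loss} coincides with the invariant loss. With $n=5$, $p=1000$ and $\theta=0$, the estimators of Ch\'etelat and Wells have risk at least $995$, and $\delta_a$ has risk at most $15$.

\section{Comments}\label{comm}

The form of $\delta_a$ explains why a singular $S$ does no harm. On the kernel of $S$ we have $M=\nu tI$, so the estimator also shrinks in the directions that the residuals do not reach. If the effective rank is large, $YY'$ is close to $\tau I_n$, so $t$ is close to $\nu\tau/2$. With $a=2/\nu^2$, the estimator then behaves like $(1-\tau/|X|^2)X$. If $S$ is close to a matrix of rank two, $t$ is small and the shrinkage switches off.

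Minimax rules tend to shrink most where the variance is small, whereas Bayes rules shrink most where it is large. Ch\'etelat and Wells (2012) asked how this conflict affects the case $p>n$. For known $\Sigma$, Berger (1982) and Tan (2015) constructed minimax estimators that are close to a given Bayes rule. Theorem~\ref{linear} gives a counterpart for unknown $\Sigma$. Let $\widehat\Sigma\ge0$ be any covariance estimator computed from $Y_4,\dots,Y_n$, and take $A=\widehat\Sigma(\widehat\Sigma+\omega I)^{-1}$. Then $X-AX$ is the plug-in Bayes rule for the prior $N_p(0,\omega I)$. The estimator $\delta^A$ is never worse than $X$, and its risk exceeds that of the plug-in rule by at most $C\lambda$ at every $(\theta,\Sigma)$. The constant $C$ produced by our proof is very large, so in practice the estimator of Theorem~\ref{oracle} is the one to use.

Computing $\delta_a$ requires only the inner products of $X,Y_1,\dots,Y_n$ and the root of the monotone equation \eqref{deft}. The same formula therefore applies to Gaussian data in a separable Hilbert space with an injective trace-class covariance. To see that the risk bounds persist, apply Theorems~\ref{dom} and~\ref{oracle} to the first $p$ coordinates and let $p\to\infty$. The estimators converge almost surely, and Fatou's lemma preserves \eqref{dombound} and \eqref{orbound}.

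Some questions remain. We make no claim that $\delta_a$ is admissible, or that it dominates $X$ under the invariant loss. Left-spherical errors include the elliptical models proposed by Ch\'etelat and Wells, but not independent sampling from a nonnormal law. Finally, when $n$ is comparable to the effective rank, the lower bound in Theorem~\ref{lower}(i) is no longer informative, and it would be useful to know the best data-dependent choice of $A$ in Theorem~\ref{linear}.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berger, J. (1982). Selecting a minimax estimator of a multivariate normal mean. \emph{Ann. Statist.} \textbf{10} 81--92.

Berger, J., Bock, M. E., Brown, L. D., Casella, G. and Gleser, L. (1977). Minimax estimation of a normal mean vector for arbitrary quadratic loss and unknown covariance matrix. \emph{Ann. Statist.} \textbf{5} 763--771.

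Berger, J. and Haff, L. R. (1983). A class of minimax estimators of a normal mean vector for arbitrary quadratic loss and unknown covariance matrix. \emph{Statist. Decisions} \textbf{1} 105--129.

Blanchard, G., Fermanian, J.-B. and Marienwald, H. (2024). Estimation of multiple mean vectors in high dimension. arXiv:2403.15038.

Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. \emph{Ann. Math. Statist.} \textbf{22} 22--42.

Bock, M. E. (1975). Minimax estimators of the mean of a multivariate normal distribution. \emph{Ann. Statist.} \textbf{3} 209--218.

Bodnar, T., Okhrin, O. and Parolya, N. (2019). Optimal shrinkage estimator for high-dimensional mean vector. \emph{J. Multivariate Anal.} \textbf{170} 63--79.

Brown, L. D. (1975). Estimation with incompletely specified loss functions (the case of several location parameters). \emph{J. Amer. Statist. Assoc.} \textbf{70} 417--427.

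Cavalier, L. and Tsybakov, A. B. (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. \emph{Math. Methods Statist.} \textbf{10} 247--282.

Ch\'etelat, D. and Wells, M. T. (2012). Improved multivariate normal mean estimation with unknown covariance when $p$ is greater than $n$. \emph{Ann. Statist.} \textbf{40} 3137--3160.

Dawid, A. P. (1977). Spherical matrix distributions and a multivariate model. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{39} 254--261.

D\"urre, A., Tyler, D. E. and Vogel, D. (2016). On the eigenvalues of the spatial sign covariance matrix in more than two dimensions. \emph{Statist. Probab. Lett.} \textbf{111} 80--85.

Foroushani, A. A. and Nkurunziza, S. (2023). A note on improved multivariate normal mean estimation with unknown covariance when $p$ is greater than $n$. arXiv:2311.13140.

Fourdrinier, D., Strawderman, W. E. and Wells, M. T. (2003). Robust shrinkage estimation for elliptically symmetric distributions with unknown covariance matrix. \emph{J. Multivariate Anal.} \textbf{85} 24--39.

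Gleser, L. J. (1979). Minimax estimation of a normal mean vector when the covariance matrix is unknown. \emph{Ann. Statist.} \textbf{7} 838--846.

Gleser, L. J. (1986). Minimax estimators of a normal mean vector for arbitrary quadratic loss and unknown covariance matrix. \emph{Ann. Statist.} \textbf{14} 1625--1633.

James, W. and Stein, C. (1961). Estimation with quadratic loss. \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.} \textbf{1} 361--379.

Muandet, K., Sriperumbudur, B., Fukumizu, K., Gretton, A. and Sch\"olkopf, B. (2016). Kernel mean shrinkage estimators. \emph{J. Mach. Learn. Res.} \textbf{17}(48) 1--41.

Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.} \textbf{1} 197--206.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} \textbf{9} 1135--1151.

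Tan, Z. (2015). Improved minimax estimation of a multivariate normal mean under heteroscedasticity. \emph{Bernoulli} \textbf{21} 574--603.

Tsukuma, H. and Kubokawa, T. (2015). A unified approach to estimating a normal mean matrix in high and low dimensions. \emph{J. Multivariate Anal.} \textbf{139} 312--328.

Utpala, S. and Sriperumbudur, B. K. (2022). Shrinkage estimation of higher order Bochner integrals. arXiv:2207.06357.

Wang, C., Tong, T., Cao, L. and Miao, B. (2014). Non-parametric shrinkage mean estimation for quadratic loss functions with unknown covariance matrices. \emph{J. Multivariate Anal.} \textbf{125} 222--232.

\endgroup
\end{document}
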